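\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Cl}{\mathcal C\ell}
\newcommand{\Chc}{\mathcal C_{HC}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\parskip=3pt

\title[Characteristic cycles by Fourier transform]{Characteristic cycles of highest weight Harish-Chandra modules for $Sp(2n,\R)$ by Fourier transform}
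\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E46, 14M15, 32S60}
\keywords{Harish-Chandra module, characteristic cycle, Lagrangian Grassmannian, Fourier transform}

\begin{abstract}
A short proof is given of the formula of Barchini and Zierau for the characteristic cycles of the irreducible highest weight Harish-Chandra modules of $Sp(2n,\R)$ with regular integral infinitesimal character. The multiplicities are read off from characters of groups $\{\pm1\}^b$, which are obtained from a Fourier transform and an elementary Euler characteristic computation.
\end{abstract}

\maketitle

\section*{Introduction}

The characteristic cycle of a Harish-Chandra module refines both its support and its associated variety, and it is known for few families of modules. One such family consists of the irreducible highest weight Harish-Chandra modules for $Sp(2n,\R)$ with regular integral infinitesimal character. Barchini and Zierau \cite{BZ} showed that here every multiplicity is $0$ or $1$, and they gave a rule producing the cycles for $Sp(2n,\R)$ from those for $Sp(2(n-1),\R)$. This article contains a new proof of their theorem, which appears below as Theorem \ref{thm:main}.

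The proof in \cite{BZ} combines normal slices with the structure of Harish-Chandra cell representations, the $\mathbf T_{\alpha\beta}$ operators, coherent continuation and Goldie rank polynomials; the result is restated as an algorithm in \cite{Z}. Earlier, Boe and Fu \cite{BF} had found the same multiplicities in a different form, for Schubert varieties in the Lagrangian Grassmannian. They computed local Euler obstructions (see also \cite{LR}) and compared them with Kazhdan--Lusztig polynomials. Braden \cite{Br} gave a short argument that the components found by Boe and Fu do occur. That argument does not exclude other components or determine the multiplicities.

Our method treats one conormal bundle at a time. Its multiplicity in the characteristic cycle of a sheaf is the dimension of a stalk of a Fourier transform, and this stalk is a representation of a group $\{\pm1\}^b$. Since the Fourier transform is an equivalence, two different irreducible sheaves never give the same nonzero representation. For the constant sheaf on a Schubert cell, the Lefschetz formula shows that the representation is zero or an explicit character. Each character that occurs must therefore come from the intersection cohomology sheaf of the smallest cell producing it, and this determines all multiplicities at once. No Kazhdan--Lusztig polynomials, Euler obstructions, Weyl group representations or primitive ideals are needed, and no result of \cite{BZ} or \cite{BF} is used.

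Several ingredients are borrowed. The Fourier transform was applied to the rank stratification of symmetric matrices by Braden and Grinberg \cite{BG}. The closest argument to ours is that of \cite{Br}, which uses the Fourier transform, the conical nature of these Schubert singularities and the equivariance of Morse local systems. Computing a microlocal Euler characteristic on the fixed points of a torus that fixes a generic covector is an idea of Evens and Mirkovi\'c \cite{EM}. The matching of letters in \S\ref{subsec:xi} goes back to Lascoux and Sch\"utzenberger \cite{LS}, and the dense orbit found there is an instance of the orbits studied by Panyushev \cite{P}. What is added here is the computation of the characters and their use to single out the irreducible sheaves.

Section 1 lists the general facts that we use. Section 2 moves the problem to the Lagrangian Grassmannian and finds a generic conormal vector to each Schubert cell. The characters are computed in Section 3, and the characteristic cycles are deduced in Section 4.

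\section{Preliminaries}

\subsection{The symplectic group}
Let $V=\C^{2n}$ have the ordered basis
\begin{equation}\label{eqn:basis}
e_1,\dots,e_n,e_{-n},\dots,e_{-1}.
\end{equation}
Give $V$ the symplectic form $\omega$ for which $V_\pm:=\spa\{e_{\pm1},\dots,e_{\pm n}\}$ are Lagrangian and $\omega(e_i,e_{-j})=\delta_{ij}$ for $i,j>0$. Put $G=Sp(V)$. Let $P$ be the stabilizer of $V_+$ and $K\simeq GL(n)$ the stabilizer of both $V_+$ and $V_-$. Let $B$ and $T$ be the upper triangular and diagonal subgroups of $G$, and $\fn$ the nilradical of the Lie algebra of $B$.

The flag variety $\fB$ consists of the isotropic flags $F=(F_1\subset\dots\subset F_n)$. The flag fixed by $B$ is $E$, with $E_i=\spa\{e_1,\dots,e_i\}$. We write $\fL$ for the Grassmannian of Lagrangian subspaces. For $L\in\fL$, the symmetric square $S^2L$ is identified with $T_L^*\fL$ and with the nilradical of the stabilizer of $L$ in $\fg$. In particular $P=K\exp(\fp_+)$ with $\fp_+=S^2V_+$. The tensors of rank $k$ form a single $K$-orbit $\cO_k\subset\fp_+$, for $k=0,\dots,n$.

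\subsection{Characteristic cycles}\label{subsec:cc}
By the translation principle it is enough to treat the infinitesimal character $\rho$. Localization and the Riemann--Hilbert correspondence then turn a Harish-Chandra module $X$ into a $K$-equivariant perverse sheaf on $\fB$, and $CC(X)$ is the characteristic cycle of this sheaf \cite{HTT}. The associated variety $AV(X)$ is the image of the support of $CC(X)$ under the moment map $\mu:T^*\fB\to\fg$ \cite{BB}. The irreducible Harish-Chandra modules with a highest weight vector killed by $\fp_+$ are the irreducible $(\fg,P)$-modules, so they correspond to the irreducible $P$-equivariant perverse sheaves.

\subsection{The Fourier transform}
Let $M$ be a complex vector space. A perverse sheaf $\cF$ on $M$ is \emph{conic} if its cohomology sheaves are locally constant on the orbits of $\C^\times$. Let $\widehat\cF$ be its Fourier--Sato transform, shifted by $\dim M$. The following properties are standard; see \cite[\S3.7, \S10.3, Exercise IX.7]{KS} and \cite[\S\S6--7]{Bry}.
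\begin{enumerate}
\item[(F1)] $\cF\mapsto\widehat\cF$ is an equivalence between the categories of conic perverse sheaves on $M$ and on $M^*$. It preserves equivariance under a group acting linearly.
\item[(F2)] The stalk of $\widehat\cF$ at $\xi\in M^*$ is $R\Gamma_c(\{\re\xi\le0\},\cF)[\dim M]$. In the equivariant case this respects the action of the stabilizer of $\xi$.
\item[(F3)] $CC(\widehat\cF)=CC(\cF)$ under $T^*M^*\simeq M\times M^*\simeq T^*M$.
\end{enumerate}

\subsection{Euler characteristics}
We write $\chi$ for the Euler characteristic with compact supports. If a linear map $t$ of finite order preserves a locally closed semialgebraic set $Y$, the Lefschetz formula states that
\begin{equation}\label{eqn:lef}
\sum_i(-1)^i\tr\big(t,H^i_c(Y)\big)=\chi(Y^t).
\end{equation}

Let $Z$ be a variety with an action of $\C^\times$, and $g$ a regular function with $g(z\cdot x)=zg(x)$. Define
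$$\nu(Z,g):=\chi(g^{-1}(0))-\chi(g^{-1}(1)).$$
This is additive over decompositions of $Z$ into $\C^\times$-stable pieces. Moreover
\begin{align}
\nu(Z,g)&=\chi(Z\cap\{\re g\le0\}),\label{eqn:half}\\
\nu(Z_1\times Z_2,\,g_1+g_2)&=\nu(Z_1,g_1)\,\nu(Z_2,g_2).\label{eqn:prod}
\end{align}
Indeed, $g$ is a trivial fibration over $\C^\times$, and a closed half plane with a point removed has $\chi=-1$; this gives (\ref{eqn:half}). For (\ref{eqn:prod}), let $\alpha_i=\chi(g_i^{-1}(0))$ and $\beta_i=\chi(g_i^{-1}(1))$. Sorting points by the value of $g_1$, the fibers of $g_1+g_2$ over $0$ and $1$ have Euler characteristics $\alpha_1\alpha_2$ and $\alpha_1\beta_2+\beta_1\alpha_2-\beta_1\beta_2$. The difference is $(\alpha_1-\beta_1)(\alpha_2-\beta_2)$.

\section{$K$-orbits and Schubert cells}

\subsection{Clans}\label{subsec:clans}
Let $\Cl$ be the set of words of length $n$ in the letters $+$ and $\bu$. These are the clans of \cite{BZ}, with $\bu$ written for each natural number; thus $(1\,c')$ there is $(\bu\,c')$ here. For a word $c$ of any length set
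$$a_i(c):=\#\{j\le i:c_j=+\},\qquad \ell(c):=\#\{(i,j):i\le j,\ c_i=\bu\}.$$
A pair $(F,L)\in\fB\times\fL$ has \emph{position} $c\in\Cl$ if $\dim(F_i\cap L)=a_i(c)$ for all $i$. By the Bruhat decomposition, the positions label the $G$-orbits in $\fB\times\fL$. Taking $L=V_+$ gives the $P$-orbits $\cP_c\subset\fB$. Taking $F=E$ gives the $B$-orbits $\Omega_c\subset\fL$, which are affine spaces of dimension $\ell(c)$. All stabilizers for these two actions are connected.

The $K$-orbit $\cQ_c$ with clan $c$ (see \cite{Y}) is the orbit of the flag $F_i=\spa\{v_1,\dots,v_i\}$, where $v_j=e_j$ if $c_j=+$ and $v_j=e_j+e_{-j}$ if $c_j=\bu$. It is dense in $\cP_c$. To see this, note that a flag with $F_n\cap V_-=0$ amounts to a full flag in $V_+$ together with a symmetric form on $V_+$, whose graph is $F_n$ and whose radical is $F_n\cap V_+$. For generic $F\in\cP_c$, the Gram--Schmidt process gives a basis adapted to the flag in which the form is diagonal, with entry $0$ where $c_j=+$ and $1$ where $c_j=\bu$.

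By \S\ref{subsec:cc}, the irreducible highest weight Harish-Chandra modules of infinitesimal character $\rho$ are therefore the modules $X_c$, $c\in\Cl$, corresponding to the intersection cohomology sheaves of the varieties $\overline{\cP_c}=\overline{\cQ_c}$. Let $T_c$ be the closure of the conormal bundle to $\cQ_c$, or equivalently to $\cP_c$. Let $\IC_c$ be the intersection cohomology sheaf of $\overline{\Omega_c}$. The stratification of $\fB\times\fL$ by position is locally trivial over each of the two factors. Hence the same integers $m_{d,c}$ appear in
\begin{equation}\label{eqn:m}
CC(X_c)=\sum_{d\in\Cl} m_{d,c}[T_d]\quad\text{and}\quad
CC(\IC_c)=\sum_{d\in\Cl} m_{d,c}\big[\overline{T^*_{\Omega_d}\fL}\big].
\end{equation}

\subsection{Coordinates}
Fix $d\in\Cl$ until the end of \S\ref{subsec:mult}. Put
$$(f_i,f_i^*):=\begin{cases}(e_i,\,e_{-i}),&d_i=+,\\ (e_{-i},\,-e_i),&d_i=\bu,\end{cases}$$
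so that $\omega(f_i,f_j^*)=\delta_{ij}$. For a symmetric $n\times n$ matrix $A$ let
$$L_A:=\spa\Big\{f_i+\sum_jA_{ij}f_j^*:i=1,\dots,n\Big\}.$$
The $L_A$ form an open neighborhood $M\subset\fL$ of the point $L_0\in\Omega_d$. We regard $M$ as a vector space. Its dual is $S^2L_0$, with $f_if_j$ the coordinate function $A_{ij}$.

Translation in the coordinate $A_{ij}$, $i\le j$, is the action of a root subgroup of $G$, and the root is positive exactly when $d_i=\bu$. The cell $\Omega_d$ is the linear subspace of $M$ spanned by these positive directions. Its annihilator, the conormal space to $\Omega_d$, is
$$N:=\spa\{f_if_j:i\le j,\ d_i=+\}=\fn\cap S^2L_0.$$

The stabilizer in $G$ of both $L_0$ and $\spa\{f_i^*\}$ is $GL(L_0)$, and it acts linearly on $M$. The group $H:=B\cap GL(L_0)$ contains $T$ and preserves $\Omega_d$ and $N$. It is the group of upper triangular matrices for the order in which the $f_i$ occur in (\ref{eqn:basis}). We write $i\preceq j$ for this order: the places where $d$ has $+$ come first, in increasing order, followed by the places where $d$ has $\bu$, in decreasing order.

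\subsection{A generic conormal vector}\label{subsec:xi}
Read $d$ from left to right, and join each $\bu$ by an \emph{arc} to the nearest $+$ on its left that is not yet joined, if there is one. Letters lying on no arc are called \emph{free}. Let
$$p_1>p_2>\dots>p_b$$
be the places of the free $+$'s. No arc passes over a free $+$, and no free $\bu$ lies to the right of one. Hence
\begin{equation}\label{eqn:parity}
n-p_k\equiv k-1\pmod 2.
\end{equation}
Define
$$\xi:=\sum_{\text{arcs }(i,j)}f_if_j+\sum_{k=1}^bf_{p_k}^2\ \in N.$$
Suppose $t\in T$ acts on $f_i$ by $t_i$. Then $t$ fixes $\xi$ if and only if $t_it_j=1$ for each arc $(i,j)$ and $t_{p_k}=\pm1$ for each $k$. So $t\mapsto(t_{p_1},\dots,t_{p_b})$ identifies the component group of the stabilizer $T_\xi$ with $\Gamma:=\{\pm1\}^b$.

\begin{Lem}\label{lem:orbit}
The orbit $H\cdot\xi$ is open in $N$, and the component group of the stabilizer $H_\xi$ is also $\Gamma$.
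\end{Lem}

\begin{proof}
Let $j'$ be the other end of the arc at $j$ if there is one, and let $j'=j$ if $j$ carries a free $+$. When $i\preceq j'$, the Lie algebra of $H$ contains the map that sends $f_{j'}$ to $f_i$ and kills the other basis vectors. It takes $\xi$ to a nonzero multiple of $f_if_j$. So the orbit is open provided that $i\preceq j'$ or $j\preceq i'$ whenever $i\le j$ and $d_i=+$.

If $d_j=+$, then $j'=j$ or $d_{j'}=\bu$, so $i\preceq j'$. Suppose $d_j=\bu$. If $i$ is joined to a place $i'\le j$, then $j\preceq i'$. Otherwise the $+$ at $i$ is still available when $j$ is reached, so $j$ is joined to some $j'\ge i$, and $i\preceq j'$.

Now let $tu\in H_\xi$, with $t\in T$ and $u\in H$ unipotent. As symmetric matrices, $\xi$ and $\eta:=t^{-1}\cdot\xi$ have their nonzero entries in the same places, at most one in each row and column. We have $u\xi=\eta(u^{\top})^{-1}$. The diagonal entries of $u$ are $1$, so comparing the two sides at those places gives $\xi=\eta$. Thus $H_\xi$ is the semidirect product of $T_\xi$ and a unipotent group, and the latter is connected.
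\end{proof}

The conormal space to $\cP_d$ at a flag $F$ is the intersection of $\fp_+$ with the nilradical of the stabilizer of $F$. An element of $G$ taking $(F,V_+)$ to $(E,L_0)$ carries this space to $N$. By the lemma, the largest rank in $N$ is that of $\xi$. Therefore
\begin{equation}\label{eqn:moment}
\mu(T_d)=\overline{\cO}_{n-r},\quad\text{where $r$ is the number of free $\bu$'s in $d$.}
\end{equation}

\section{Characters of the component group}

\subsection{An exact functor}
Let $\cF$ be a $B$-equivariant perverse sheaf on $\fL$. Its restriction to $M$ is $H$-equivariant. It is therefore conic, since $H$ contains the scalars of $GL(L_0)$. It is also equivariant under translation by $\Omega_d$, so its characteristic variety lies in $M\times N$. By (F1) and (F3), the Fourier transform of $\cF|_M$ is an $H$-equivariant perverse sheaf supported in $N$. On the open orbit $H\cdot\xi$ it is an equivariant local system, placed in degree $-\dim N$. By Lemma \ref{lem:orbit}, such a local system amounts to a representation of $\Gamma$, namely its fiber at $\xi$. Call this representation $\Phi(\cF)$. The functor $\Phi$ is exact.

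\begin{Lem}\label{lem:phi}
\begin{enumerate}
\item $m_{d,c}=\dim\Phi(\IC_c)$.
\item If $\Phi(\IC_c)\simeq\Phi(\IC_{\tilde c})\neq0$, then $c=\tilde c$.
\end{enumerate}
\end{Lem}

\begin{proof}
The subspace $\Omega_d\times N$ of $M\times M^*$ is the conormal bundle both of $\Omega_d\subset M$ and of $N\subset M^*$. For a perverse sheaf supported in $N$, the multiplicity of this conormal bundle is the generic rank along $N$. So (1) follows from (F3).

If $\Phi(\IC_c)\ne0$, then $\IC_c|_M$ is nonzero and hence irreducible. By (F1) its transform is irreducible, so it is the intermediate extension of its nonzero restriction to $H\cdot\xi$. Thus $\Phi(\IC_c)$ determines $\IC_c|_M$, whose support determines $c$.
\end{proof}

\subsection{A lemma on symmetric matrices}
For a word $y$ of length $m\ge0$, let $Z_y$ be the set of symmetric $m\times m$ matrices $A$ such that $\dim(\ker A\cap\C^i)=a_i(y)$ for all $i$. Here $\C^i$ is spanned by the first $i$ coordinate vectors.

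\begin{Lem}\label{lem:euler}
$\nu(Z_y,\tr)=(-1)^{\ell(y)}$.
\end{Lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. If $y=(+\,y')$, then $Z_y=\{0\oplus A':A'\in Z_{y'}\}$ and $\ell(y)=\ell(y')$, so the claim follows.

Let $y=(\bu\,y')$, so that $\ell(y)=m+\ell(y')$. Each $A\in Z_y$ has nonzero first column $(s,v)\in\C\times\C^{m-1}$. Consider first the part of $Z_y$ where $s=0$, and hence $v\ne0$. For $u\in\C^{m-1}$, the map
$$A\mapsto h^{\top}Ah,\qquad h=\begin{pmatrix}1&u^{\top}\\0&I\end{pmatrix},$$
preserves this part, leaves $v$ unchanged and adds $2u\cdot v$ to the trace. So over each $v$ the level sets $\tr=0$ and $\tr=1$ are isomorphic, and this part contributes $0$ to $\nu$.

Where $s\ne0$ we may write uniquely
$$A=s\,ww^{\top}+(0\oplus A'),\qquad w=(1,u),\quad u\in\C^{m-1}.$$
Dropping the first coordinate maps $\ker A\cap\C^i$ isomorphically onto $\ker A'\cap\C^{i-1}$. So this part of $Z_y$ is $\C^\times\times\C^{m-1}\times Z_{y'}$, and $\tr A=s(1+u\cdot u)+\tr A'$. The zero set of $s(1+u\cdot u)$ in $\C^\times\times\C^{m-1}$ has a factor $\C^\times$, so has $\chi=0$. The level set at $1$ is isomorphic to the complement of the quadric $u\cdot u=-1$ in $\C^{m-1}$. This quadric has the Euler characteristic $1+(-1)^m$ of the sphere $S^{m-2}$ (it is empty if $m=1$), so its complement has $\chi=-(-1)^m$. By (\ref{eqn:prod}), $\nu(Z_y,\tr)=(-1)^m\nu(Z_{y'},\tr)$.
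\end{proof}

\subsection{Schubert cells}
For $y\in\Cl$, let $\Delta_y$ be the extension by zero to $\fL$ of the constant sheaf $\C_{\Omega_y}[\ell(y)]$. It is perverse because $\Omega_y$ is affine. One of its composition factors is $\IC_y$, and the others are of the form $\IC_c$ with $\ell(c)<\ell(y)$.

\begin{Def}
A word $y\in\Cl$ is \emph{admissible} if it has $\bu$ wherever $d$ has a free $\bu$, and has different letters at the two ends of each arc of $d$. For such $y$, define a character of $\Gamma$ by
$$\theta_y:=\prod_{k\,:\,y_{p_k}=\bu}\gamma_k,\qquad\text{where }\ \gamma_k(\sigma):=\prod_{l<k}(\sigma_k\sigma_l).$$
\end{Def}

\begin{Prop}\label{prop:char}
If $y$ is admissible, then $\Phi(\Delta_y)$ is one dimensional with character $\theta_y$. Otherwise $\Phi(\Delta_y)=0$.
\end{Prop}

\begin{proof}
Let $\sigma\in\Gamma$ and put $I=\{p_k:\sigma_k=1\}$ and $J=\{p_k:\sigma_k=-1\}$. Partition $\{1,\dots,n\}$ into \emph{blocks}: the individual free $\bu$'s of $d$, the arcs of $d$, $I$ and $J$. Represent $\sigma$ by the following element $t\in T_\xi$ of finite order. Put $t_{p_k}=\sigma_k$. For each free $\bu$ and each arc choose a root of unity $z$ of odd prime order, using a different prime each time. Put $t_j=z$ for the free $\bu$ at $j$, and $(t_i,t_j)=(z,z^{-1})$ for the arc $(i,j)$.

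By (F2), (\ref{eqn:lef}) and (\ref{eqn:half}),
\begin{equation}\label{eqn:trace}
\tr\big(\sigma,\Phi(\Delta_y)\big)=\pm\,\nu(\Omega_y\cap M^t,\xi),
\end{equation}
where the sign comes from the shifts and does not depend on $\sigma$.

A matrix $A$ is fixed by $t$ when $A_{ij}=0$ unless $t_it_j=1$. By the choice of $t$, the entries that may be nonzero are those with $\{i,j\}$ an arc, with $i,j\in I$, or with $i,j\in J$. So $L_A$ is the direct sum of its intersections with the spaces $\spa\{e_{\pm i}:i\in S\}$, $S$ a block. The same is true of each term of the flag $E$, so the position of $(E,L_A)$ may be found one block at a time. Hence $\Omega_y\cap M^t$ is a product with one factor for each block, and $\xi$ is a sum of functions on the factors. The factors are as follows.
\begin{enumerate}
\item[(a)] For a free $\bu$ at $j$, the summand of $L_A$ is $\C e_{-j}$. The factor is a point, with $\nu=1$, if $y_j=\bu$. Otherwise it is empty.
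\item[(b)] For an arc $(i,j)$ with $i<j$, there is one coordinate $x=A_{ij}$ and the function is $x$. The summand is $\spa\{e_i-xe_j,\ e_{-j}+xe_{-i}\}$. The factor is $\{x=0\}$, with $\nu=1$, if $(y_i,y_j)=(+,\bu)$. It is $\{x\ne0\}$, with $\nu=-1$, if $(y_i,y_j)=(\bu,+)$. Otherwise it is empty.
\item[(c)] For $I$, the summand is the graph of the submatrix $(A_{ij})_{i,j\in I}$, and it meets $V_+$ in the kernel of this submatrix. The function is the trace and the factor is $Z_{y|I}$, where $y|I$ is the subword of $y$ in the places $I$. By Lemma \ref{lem:euler}, $\nu=(-1)^{\ell(y|I)}$. The same holds for $J$.
\end{enumerate}
By (\ref{eqn:prod}), the trace (\ref{eqn:trace}) vanishes if $y$ is not admissible. If $y$ is admissible, it equals $(-1)^{\ell(y|I)+\ell(y|J)}$ times a sign independent of $\sigma$. Taking $\sigma=1$ shows that the dimension is $1$ and that this sign is $(-1)^{\ell(y|I\cup J)}$. Finally, $\ell(y|I\cup J)-\ell(y|I)-\ell(y|J)$ counts the pairs $l<k$ with $y_{p_k}=\bu$ and $\sigma_k\ne\sigma_l$. So the trace is $\theta_y(\sigma)$.
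\end{proof}

\section{Characteristic cycles}

\subsection{The multiplicities}\label{subsec:mult}

\begin{Prop}\label{prop:mult}
The multiplicity $m_{d,c}$ is $1$ if $c$ is obtained from $d$ by changing to $\bu$ a set (possibly empty) of free $+$'s at places $p$ with $n-p$ odd. Otherwise $m_{d,c}=0$.
\end{Prop}

\begin{proof}
Since $\Phi$ is exact and $\IC_c$ is a composition factor of $\Delta_c$, Proposition \ref{prop:char} shows that $\Phi(\IC_c)$ is either $0$ or, with $c$ admissible, the character $\theta_c$.

Let $y$ be admissible. Some composition factor $\IC_c$ of $\Delta_y$ has $\Phi(\IC_c)=\theta_y$. By Lemma \ref{lem:phi}(2), this $c$ depends only on the character $\theta_y$. Also $\theta_c=\theta_y$, and either $c=y$ or $\ell(c)<\ell(y)$. So $c$ is the unique word minimizing $\ell$ among the admissible words with this character. By Lemma \ref{lem:phi}(1), $m_{d,c}=1$ for these minimizing words and $m_{d,c}=0$ for all others.

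It remains to list the minimizing words. We have
$$\gamma_1=1,\qquad\gamma_{2j}=\gamma_{2j+1}=\sigma_1\sigma_2\cdots\sigma_{2j},$$
and $\gamma_2,\gamma_4,\dots$ are independent. So $\theta_y$ records exactly the parity of the number of $\bu$'s of $y$ in each of the sets $\{p_2,p_3\},\{p_4,p_5\},\dots$, the last set being $\{p_b\}$ if $b$ is even. A $\bu$ at place $i$ contributes $n+1-i$ to $\ell(y)$. The minimum is therefore attained by putting the $\bu$ of each arc at its right end, putting $+$ at $p_1,p_3,p_5,\dots$, and choosing the letters at $p_2,p_4,\dots$ to give the required parities. These words are the ones that agree with $d$ outside $\{p_2,p_4,\dots\}$. By (\ref{eqn:parity}), $k$ is even exactly when $n-p_k$ is odd.
\end{proof}

For example, take $n=2$ and $d=(++)$. The table shows that $T_{(++)}$ occurs only in $CC(X_{(++)})$ and $CC(X_{(\bu+)})$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
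\hline
$y$ & $\ell(y)$ & $\Phi(\Delta_y)$ & $\Phi(\IC_y)$\\
\hline\hline
$(++)$ & $0$ & trivial & trivial\\
$(+\,\bu)$ & $1$ & trivial & $0$\\
$(\bu\,+)$ & $2$ & $\sigma_1\sigma_2$ & $\sigma_1\sigma_2$\\
$(\bu\,\bu)$ & $3$ & $\sigma_1\sigma_2$ & $0$\\
\hline
\end{tabular}
\end{center}

\subsection{The inductive formula}
By (\ref{eqn:moment}), each $AV(X_c)$ is one of the $\overline{\cO}_k$. We write $c\in\Chc(k)$ when $AV(X_c)=\overline{\cO}_k$. In \cite{BZ} this symbol denotes the Harish-Chandra cell with associated variety $\overline{\cO}_k$. Every member of that cell satisfies our condition, so the statement below contains the one given there. Words of length $n-1$ refer to $Sp(2(n-1),\R)$.

\begin{Thm}[Barchini--Zierau]\label{thm:main}
For every $n$ and every $c\in\Cl$, all multiplicities in $CC(X_c)$ are $0$ or $1$. Let $c'$ be $c$ with its first letter removed, and write $CC(X_{c'})=\sum_j[T_{c_j'}]$.
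\begin{enumerate}
\item If $c=(+\,c')$, then $CC(X_c)=\sum_j[T_{(+\,c'_j)}]$.
\item If $c=(\bu\,c')\in\Chc(k)$ with $k\le n-1$, then $CC(X_c)=\sum_j[T_{(\bu\,c'_j)}]$.
\item If $c=(\bu\,c')\in\Chc(n)$, then $n$ is even and
$$CC(X_c)=\sum_j[T_{(\bu\,c'_j)}]+\sum_j[T_{(+\,c'_j)}].$$
\end{enumerate}
\end{Thm}

\begin{proof}
The first assertion is part of Proposition \ref{prop:mult}. Call a word \emph{full} if it has no free $\bu$. Equivalently, its $\bu$'s can be assigned to distinct earlier $+$'s. A $+$ is free exactly when the word to its right is full, which does not depend on the letters to its left. So Proposition \ref{prop:mult} gives
\begin{gather*}
m_{(+\,d'),(+\,c')}=m_{(\bu\,d'),(\bu\,c')}=m_{d',c'},\qquad m_{(\bu\,d'),(+\,c')}=0,\\
m_{(+\,d'),(\bu\,c')}=\begin{cases}m_{d',c'},&\text{if $n$ is even and $d'$ is full,}\\0,&\text{otherwise.}\end{cases}
\end{gather*}
The first line proves (1).

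Suppose that $n$ is even and $m_{d',c'}=1$. We claim that $d'$ is full if and only if $c'$ is full. One direction holds because $d'$ comes from $c'$ by changing some $\bu$'s to $+$'s. Conversely, let $d'$ be full. Its length is odd, so it has an odd number of free $+$'s, at places $p_1>\dots>p_b$. The new $\bu$'s of $c'$ are at places $p_{2j}$, and each of them can be assigned to the $+$ at $p_{2j+1}$. The other $\bu$'s keep their arcs. So $c'$ is full.

It follows that $CC(X_{(\bu\,c')})$ is given by the formula in (3) if $n$ is even and $c'$ is full, and by the formula in (2) otherwise. In the first case the words $(+\,c_j')$ are full, so $AV(X_c)=\overline{\cO}_n$ by (\ref{eqn:moment}). In the second case every word that occurs begins with a free $\bu$, so $AV(X_c)=\overline{\cO}_k$ with $k\le n-1$. This proves (2) and (3).
\end{proof}

\begin{Rem}
The last paragraph also shows that in case (3) the terms with moment map image $\overline{\cO}_n$ are those of the second sum. That sum is therefore the leading term cycle of $X_c$, as found in \cite{BZ}.
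\end{Rem}

\end{document}
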